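# Cut finite elements on surfaces without stabilization: stable local bases and optimal preconditioners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut (trace) finite element methods for surface PDEs are usually stabilized to obtain condition numbers $O(h^{-2})$ independently of the cut. We show that on simplicial meshes stabilization is not needed, and that the condition number can be brought down to $O(1)$. For every degree $k\ge2$ and in every dimension, we split the finite element space explicitly into vertex blocks, stably on every cut element. This gives a locally supported, uniformly $L^2$-stable basis of the trace space. It also gives a linear-cost preconditioner that is robust in the mesh size, the cut and the stabilization parameter, including the value zero. For $k=1$ the corresponding statement is false, and diagonal scaling is not robust. The obstruction is a hidden weighted graph Laplacian, and identifying it gives a nearly linear-time solver in that case too. The method also applies to unstabilized cut finite elements in bulk domains.

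## 1. Introduction

The trace finite element method [1] restricts a bulk finite element space to a surface that cuts the mesh arbitrarily. It has optimal accuracy without any stabilization [1, 3, 6]. Its matrices, however, are singular and can be arbitrarily ill conditioned. Burman, Hansbo, Larson, Massing and Zahedi [5] begin from the observation that "either preconditioning or stabilization is necessary". The underlying question is whether these systems can be solved as efficiently as those of a fitted method, for every cut.

**Previous results.**

- *With stabilization*, the bound $\kappa\lesssim h^{-2}$ is known for linear elements with face stabilization [4] or full gradient stabilization [5]. It is also known with normal derivative stabilizations [6, 7, 8], which cover higher order.
- *Without stabilization*, diagonal scaling of linear elements was analysed for plane curves in [2]. Reusken [3] proved $\kappa\lesssim h^{-2}$ after scaling for the variant that replaces the tangential gradient by the full gradient. For the original method in three dimensions the evidence is numerical: scaling appears robust in [5], while bad cuts are reported in [9, §3]. At higher order, even the scaled condition numbers are observed to be very large [9, §3].
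- Xia [10] recently obtained a well-conditioned penalty-free method by changing the trial space to lattice-harmonic functions. The analysis concerns bilinear elements and plane curves, under additional assumptions.
- For *bulk* problems, optimal preconditioners are known for linear Nitsche-XFEM [11] and for ghost-penalty methods [12]; see [13] for the current state of multigrid. For unstabilized higher-order methods, Schwarz preconditioners are supported mainly by experiments [14], and the effect of Jacobi scaling depends on the basis and the cut [15].

I know of no earlier proof of an optimal preconditioner for the standard trace method, even with stabilization, and of no stable local basis for the higher-order trace space.

**New results.** For $k\ge2$, Theorem 1 gives such a basis and Theorem 2 gives such a preconditioner. Theorems 3 and 4 treat $k=1$, including both methods of [5], and show that the restriction $k\ge 2$ is sharp. Theorem 5 treats bulk domains.

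The new ingredient is a division by the level set function in which the vertices are ordered by the modulus of their level set values. We also use several established ideas: the algebraic view of continuous piecewise polynomials [16], BPX preconditioning [17], auxiliary grids [18], and elementwise comparison with graph Laplacians [20].

## 2. Setting and results

### 2.1 Geometry and forms

Let $\Gamma\subset\mathbb R^d$, $d\ge2$, be a smooth, compact, connected hypersurface without boundary. Let $\rho$ be its signed distance function, $n=\nabla\rho$, and $p$ the closest point map.

The background mesh is simplicial, conforming, shape regular and quasi-uniform, of size $h\le h_0$ with $h_0$ small. Its hat functions are $\lambda_z$. Let
$$\phi_h=\sum_z\phi_z\lambda_z,\qquad \Gamma_h=\{\phi_h=0\}.$$
The values $\phi_z$ are nonzero but may be arbitrarily small. As in [5], we assume that $p:\Gamma_h\to\Gamma$ is bijective and that $|\rho|\lesssim h^2$ and $|n-n_h|\lesssim h$ on $\Gamma_h$, where $n_h$ is the normal of $\Gamma_h$. Composition with $p$ then preserves $L^2$ and $H^1$ norms up to constants.

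A simplex $T$ is *active* if it meets $\Gamma_h$. We write $K=T\cap\Gamma_h$ and $T^\pm=T\cap\{\pm\phi_h\ge0\}$. Let $\omega$ be the union of the active simplices and $Z$ their vertex set. Let $V=V^k$ be the space of continuous piecewise polynomials of degree at most $k$ on $\omega$, and let $N=\dim V\simeq h^{1-d}$.

We write $\|\cdot\|_\Sigma$ for the $L^2(\Sigma)$ norm, $\nabla_\Sigma$ for the gradient along $\Sigma$, and $A(v)=A(v,v)$. We consider any symmetric form $A$ on $V$ with
$$A(v)\simeq\|v\|_{H^1(\Gamma_h)}^2+\sigma s(v),\qquad s(v)=h^{-1}\|M\nabla v\|_\omega^2,\qquad 0\le\sigma\lesssim1, \tag{1}$$
where $M$ is a uniformly bounded matrix field. If $\sigma>0$, we require the usual property of a stabilization:
$$h^{-3}\|v\|_\omega^2\lesssim h^{-2}\|v\|_{\Gamma_h}^2+s(v),\qquad v\in V. \tag{2}$$

Hidden constants depend only on $d$, $k$, $\Gamma$, the mesh regularity and the constants in these assumptions. **They never depend on $h$, on the cut, or on $\sigma$.**

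This setting covers the following methods.

- The unstabilized method has $\sigma=0$.
- Full gradient stabilization has $M=I$ and $\sigma=\tau h^2$. Here (2) is contained in the proof of [5, Lemma 4.2].
- The isoparametric higher-order method [6] is covered after pulling back by its uniformly bi-Lipschitz mesh deformation, with or without normal derivative stabilization. Inequality (2) is proved in [6, §7]. The parameter range analysed there is $h^2\lesssim\sigma\lesssim1$.

The zero-order term in (1) is inessential; see the end of Section 5.

### 2.2 The splitting

Order the vertices so that
$$a<b\quad\Longrightarrow\quad|\phi_a|\le|\phi_b|.$$
Only comparisons between neighbouring vertices will be used.

Let $\mathcal I_k$ be the set of multi-indices $\alpha\in\mathbb N_0^Z$ with $|\alpha|=k$ that are supported on the vertices of some active simplex. The Bernstein monomials $\lambda^\alpha=\prod_z\lambda_z^{\alpha_z}$, $\alpha\in\mathcal I_k$, form a basis of $V^k$.

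Write $\min\alpha$ and $\max\alpha$ for the first and last vertex in the support of $\alpha$. Call $\alpha$ *reduced* if $\alpha_{\max\alpha}=1$. For $k\ge2$, define
$$
\begin{aligned}
W_z&=\operatorname{span}\{\lambda^\alpha:\ \alpha\in\mathcal I_k\text{ reduced},\ \min\alpha=z\},\\
V_z&=W_z+\operatorname{span}\{\phi_h\lambda^\beta:\ \beta\in\mathcal I_{k-1},\ \min\beta=z\}.
\end{aligned} \tag{3}
$$
Both spaces lie in the vertex-star space $\lambda_zV^{k-1}$, which has bounded dimension.

**Theorem 1 (stable splitting).** *Let $k\ge2$.*

*(a) We have $V=\bigoplus_zV_z$. The kernel of the restriction to $\Gamma_h$ is $\phi_hV^{k-1}$. The reduced monomials restrict to a basis of the trace space $V|_{\Gamma_h}$.*

*(b) Let $v=\sum_zv_z$ with $v_z\in V_z$. For every active $T$ and every $\Sigma\in\{T,K,T^+,T^-\}$,*
$$\sum_z\|v_z\|_\Sigma^2\simeq\|v\|_\Sigma^2,\qquad \sum_z\|\nabla_\Sigma v_z\|_\Sigma^2\lesssim\|\nabla_\Sigma v\|_\Sigma^2+h^{-2}\|v\|_\Sigma^2. \tag{4}$$

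*In particular, orthonormalizing within each $W_z$ in $L^2(\Gamma_h)$ gives a locally supported basis of the trace space whose mass matrix has condition number $O(1)$.*

For $k=2$ the reduced monomials are the edge bubbles $\lambda_a\lambda_b$, and each is assigned to the endpoint where $|\phi_h|$ is smaller. The second estimate in (4) does not follow from the first, because the inverse inequality at scale $h$ fails on small or thin pieces.

### 2.3 Preconditioners

We identify functions with coefficient vectors and forms with matrices. For a symmetric positive semidefinite $B$, let $\kappa(BA)$ be the ratio of the extreme eigenvalues of $BA$ on $V/\ker A$. This number governs conjugate gradients on consistent systems.

For subspaces $Y_z\subset V$ with inclusion matrices $E_z$, the additive Schwarz preconditioner is
$$S_Y=\sum_zE_z(E_z^TAE_z)^+E_z^T .$$

The multilevel part needs no hierarchy of background meshes. Let $\psi_{\ell\nu}$, $\nu\in\mathbb Z^d$, be the tensor-product cubic B-splines on the grid $h_\ell\mathbb Z^d$, $h_\ell=2^{-\ell}$, normalized to sum to one. Choose $L$ with $h_L\le h<2h_L$. For each $z\in Z$, choose a point $y_z$ where a mesh edge containing $z$ meets $\Gamma_h$. Set
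$$Ju=\sum_{z\in Z}u(y_z)\lambda_z,\qquad C=\sum_{\ell=0}^Lh_\ell^{3-d}\sum_\nu(J\psi_{\ell\nu})(J\psi_{\ell\nu})^T .$$

**Theorem 2 (optimal preconditioner).** *Let $k\ge2$, and let $V_z\subset Y_z\subset\lambda_zV^{k-1}$ for all $z$. Then*
$$\kappa(S_YA)\lesssim h^{-2},\qquad \kappa\big((S_Y+C)A\big)\lesssim1 .$$
*The preconditioner $S_Y+C$ can be set up and applied in $O(N)$ operations.*

For the methods listed above, conjugate gradients therefore reduces the energy error by a factor $\eta$ in $O(N\log(1/\eta))$ operations. The choice $Y_z=\lambda_zV^{k-1}$ is the ordinary vertex-star method and needs no special basis. For $\sigma=0$ one can instead keep only the reduced monomials and use the blocks $W_z$. Then $A$ and all its blocks are nonsingular.

**Theorem 3 (linear elements).** *Let $k=1$.*

*(a) Suppose the tangential gradient in (1) is replaced by the full gradient, as in the second method of [5]. Then $\kappa\big(((\operatorname{diag}A)^{-1}+C)A\big)\lesssim1$.*

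*(b) For the form (1), a randomized algorithm computes a preconditioner $S$ such that $\kappa((S+C)A)\lesssim1$ with probability at least $1-2N^{-2}$. Its expected setup and application costs are $O(N\log^3N)$.*

**Theorem 4 (Theorem 2 fails for $k=1$).** *There is a smooth closed surface in $\mathbb R^3$ with the following property. Fix $r$. For all sufficiently small $h\in1/\mathbb N$ and almost every $\varepsilon\in(0,\frac12)$, there is a translate of a uniform mesh of size $\simeq h$ such that, with $k=1$ and $\phi_h$ the interpolant of $\rho$,*
$$\kappa(S_YA),\ \ \kappa\big((S_Y+C)A\big)\ \ge\ \frac{c(r)}{\varepsilon h^2+\sigma},\qquad c(r)>0.$$
*This holds for every choice of spaces $Y_z\ni\lambda_z$ supported within distance $rh$ of $z$.*

In particular, the diagonally scaled matrix of the original method [1] has unbounded effective condition number at fixed $h$.

## 3. Division by the level set function

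Let $H_k$ be the space of homogeneous polynomials of degree $k$ in $x_1,\dots,x_m$. For any polynomial $g$, let $|g|$ be the sum of the moduli of its coefficients.

**Lemma 1.** *Let $k\ge2$ and $t=\sum_at_ax_a$ with $0<|t_1|\le\dots\le|t_m|$. The reduced monomials $x^\alpha$, $|\alpha|=k$, together with the products $tx^\beta$, $|\beta|=k-1$, form a basis of $H_k$.*

*Let $X_z$ be spanned by the basis elements with $\min\alpha=z$ or $\min\beta=z$. Each projection $P=P_z$ of the splitting $H_k=\bigoplus_zX_z$ has these properties:*

- **(P1)** *$|Pg|\le c(m,k)\,|g|$.*
- **(P2)** *For each $j$, if $g$ involves only $x_1,\dots,x_j$, then so does $Pg$.*
- **(P3)** *$P(tH_{k-1})\subset tH_{k-1}$.*

*Proof.* For reduced $\alpha$, put $g_\alpha=x^\alpha$. Otherwise let $j=\max\alpha$, let $\beta$ be $\alpha$ with its $j$th entry lowered by one, and put
$$g_\alpha=x^\alpha+\sum_{b<j}\frac{t_b}{t_j}x^\beta x_b=\frac1{t_j}\Big(tx^\beta-\sum_{b>j}t_b\,x^\beta x_b\Big). \tag{5}$$
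Since $k\ge2$, the map $\alpha\mapsto\beta$ is a support-preserving bijection from the non-reduced indices of degree $k$ onto all indices of degree $k-1$. The monomials $x^\beta x_b$ with $b>j$ are reduced. So the second expression in (5) shows that $g_\alpha\in X_{\min\alpha}$.

Define $\Phi x^\alpha=g_\alpha$ and $\mathcal E=\Phi-I$. By the first expression in (5), $|\mathcal Eg|\le m|g|$. The map $\mathcal E$ annihilates reduced monomials. On any other monomial it keeps the last variable and lowers its exponent by one. Hence $\mathcal E^k=0$. It follows that $\Phi$ and $\Phi^{-1}=\sum_{l<k}(-\mathcal E)^l$ both satisfy (P1) and (P2).

Thus the $g_\alpha$ form a basis of $H_k$. The number of generators of $X_z$ equals the number of $\alpha$ with $\min\alpha=z$. Therefore these generators are independent and
$$X_z=\operatorname{span}\{g_\alpha:\min\alpha=z\}.$$
This proves the basis statement.

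It also gives $P_z=\Phi\chi_z\Phi^{-1}$, where $\chi_z$ retains the monomials with $\min\alpha=z$. Properties (P1) and (P2) follow. Property (P3) holds because $P_z$ maps each $tx^\beta$ to itself or to zero. ∎

**Proof of Theorem 1(a).** On an active simplex $T$, number the vertices $1,\dots,m=d+1$ in the global order. Identify $P_k(T)$ with $H_k$ through $x_a=\lambda_a$, and take $t=\phi_h|_T$.

A generator in (3) restricts to the corresponding basis element of Lemma 1 if its index is supported in $T$. Otherwise it vanishes on $T$. Every index is supported in some active simplex, so the generators are independent. By the bijection above, there are $\#\mathcal I_k$ of them. Hence they form a basis of $V$, and
$$v_z|_T=P_z(v|_T)\ \text{ if }z\in T,\qquad v_z|_T=0\ \text{ otherwise}. \tag{6}$$

If $v$ vanishes on $\Gamma_h$, then each $v|_T$ is divisible by $\phi_h|_T$. All coefficients of reduced monomials therefore vanish, so $v\in\phi_hV^{k-1}$. The converse is clear, and the statement about the trace space follows. ∎

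## 4. Stability on a cut simplex

Fix an active $T$, numbered as above. The splitting does not change when $\phi_h$ changes sign, so assume $\phi_m<0$. Let $i$ be the last index with $\phi_i>0$. Rescale the variables by
$$\mu_a=\min\{1,\phi_i/|\phi_a|\},\qquad x_a=\lambda_a/\mu_a,\qquad t=\phi_h/\phi_i=\sum_at_ax_a .$$
Then
$$
\begin{gathered}
1=\mu_1=\dots=\mu_i\ge\mu_{i+1}\ge\dots\ge\mu_m>0,\\
0<|t_1|\le\dots\le|t_i|,\qquad t_i=1,\qquad t_{i+1}=\dots=t_m=-1 .
\end{gathered}
$$
Rescaling multiplies each generator of $X_z$ by a nonzero number, so it does not change the projections $P_z$. The rescaled coefficients $|t_a|$ are still ordered. Therefore **(P1)–(P3) also hold in the rescaled variables.**

**Lemma 2.** *Let $k\ge1$, and let $P$ be a linear map on $P_k(T)$ satisfying (P1) and (P2) in the rescaled variables. Then for $\Sigma=T^+$,*
$$\|Pv\|_\Sigma\lesssim\|v\|_\Sigma,\qquad \|\nabla_\Sigma Pv\|_\Sigma\lesssim\|\nabla_\Sigma v\|_\Sigma+h^{-1}\|v\|_\Sigma. \tag{7}$$
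*If $P$ also satisfies (P3), then (7) holds for $\Sigma=K$.*

*Proof.* Put $e=\sum_a\mu_ax_a$, so that $T=\{x\ge0,\ e=1\}$.

*Step 1: coordinates.* For $\Sigma=T^+$, let $F=\{1,\dots,m\}\setminus\{i\}$ and eliminate
$$x_i=1-\sum_{a\in F}\mu_ax_a.$$
For $\Sigma=K$, let $F=\{1,\dots,m\}\setminus\{i,m\}$ and solve $e=1$, $t=0$:
$$(1+\mu_m)x_i=1-\sum_{a\in F}(\mu_a+\mu_mt_a)x_a,\qquad (1+\mu_m)x_m=1-\sum_{a\in F}(\mu_a-t_a)x_a .$$
In both cases $(x_a)_{a\in F}$ are affine coordinates on $\Sigma$, and the eliminated variables have coefficients bounded by $2$. Write $\partial_a$ for derivatives in these coordinates. Since $\mu_m\le\mu_a$,
$$|\partial_ax_i|\le2\mu_a\qquad(a\in F). \tag{8}$$

The coordinate image $\widehat\Sigma$ of $\Sigma$ satisfies
$$[0,\tfrac1{2m}]^F\subset\widehat\Sigma\subset[0,1]^F. \tag{9}$$
Indeed, on the small cube the eliminated variables are nonnegative. In the case $T^+$ we also have $x_i\ge\frac12$ there, and hence $t\ge0$. For the second inclusion, $x_a=\lambda_a\le1$ when $a\le i$, and $t\ge0$ gives $\sum_{a>i}x_a\le\sum_{a\le i}t_ax_a\le1$.

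*Step 2: norms.* Let $\mathcal R:H_k\to P_k(\mathbb R^F)$ be the substitution of Step 1. It is bounded in the norm $|\cdot|$.

By (8) and $\sum_a\lambda_a=1$, all barycentric coordinates on $\Sigma$ are affine functions of $(\lambda_a)_{a\in F}$ with bounded coefficients. By shape regularity, the Euclidean metric on $\Sigma$ is therefore equivalent to
$$h^2\sum_{a\in F}d\lambda_a^2=h^2\sum_{a\in F}\mu_a^2\,dx_a^2.$$
Combining this with (9) and the equivalence of norms on $P_k(\mathbb R^F)$, we get for $q=\mathcal Rv$
$$|\Sigma|\simeq\prod_{a\in F}(h\mu_a),\qquad \frac{\|v\|_\Sigma}{|\Sigma|^{1/2}}\simeq|q|,\qquad \frac{h\|\nabla_\Sigma v\|_\Sigma}{|\Sigma|^{1/2}}\simeq\sum_{a\in F}\frac{|\partial_aq|}{\mu_a}. \tag{10}$$

*Step 3: the $L^2$ bound.* The map $\mathcal R$ has the bounded right inverse $x^\gamma\mapsto x^\gamma e^{k-|\gamma|}$. Its kernel is zero for $T^+$. For $K$ the kernel is $tH_{k-1}$, because a homogeneous polynomial that vanishes on $\{t=0,\ e=1\}$ vanishes on $\{t=0\}$.

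By (P1), and (P3) in the case of $K$, there is thus a linear map $\widehat P$ with
$$\widehat P\mathcal R=\mathcal RP,\qquad|\widehat Pq|\lesssim|q| .$$
With (10), this proves the first estimate in (7).

*Step 4: the gradient bound.* Put $\mathcal M=|q|+\sum_{b\in F}\mu_b^{-1}|\partial_bq|$. By (10), it suffices to show
$$|\partial_a\widehat Pq|\lesssim\mu_a\mathcal M\qquad(a\in F).$$
For $a<i$ we have $\mu_a=1$, and Step 3 applies. Now let $a>i$.

Delete from $q$ every monomial containing some $x_b$ with $b\ge a$. Call the result $q_0=\sum_\gamma c_\gamma x^\gamma$. Since $\mu_b\le\mu_a$ for these $b$,
$$|q-q_0|\le\sum_{b\in F,\,b\ge a}|\partial_bq|\le\mu_a\mathcal M .$$

Homogenize $q_0$ using only the variables before $a$:
$$e'=\sum_{b<a}\mu_bx_b,\qquad g=\sum_\gamma c_\gamma x^\gamma(e')^{k-|\gamma|}\in H_k .$$
Then $|g|\lesssim\mathcal M$. Also $|1-\mathcal Re'|=\big|\sum_{b\ge a}\mu_b\mathcal Rx_b\big|\lesssim\mu_a$, so $|q_0-\mathcal Rg|\lesssim\mu_a|q|$. Hence
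$$|q-\mathcal Rg|\lesssim\mu_a\mathcal M. \tag{11}$$

By (P2), $Pg$ involves only $x_1,\dots,x_{a-1}$. So $\mathcal RPg$ depends on $x_a$ only through the eliminated variable $x_i$. The chain rule, (8) and (P1) give $|\partial_a\mathcal RPg|\lesssim\mu_a\mathcal M$. Finally, by (11) and Step 3,
$$|\partial_a\widehat Pq|\le|\partial_a\mathcal RPg|+|\partial_a\widehat P(q-\mathcal Rg)|\lesssim\mu_a\mathcal M .\qquad∎$$

**Proof of Theorem 1(b).** By (6), at most $m$ of the $v_z$ are nonzero on $T$. This gives $\|v\|_\Sigma^2\le m\sum_z\|v_z\|_\Sigma^2$. It remains to prove (7) for $P=P_z$.

For $K$ and $T^+$ this is Lemma 2. For $T$ it follows from (P1) in the unscaled variables and the usual inverse inequality. The piece $T^-$ contains the corner $\{\lambda_m\ge\frac12\}$, because $\phi_h\le|\phi_m|(1-2\lambda_m)$. Polynomial norms on $T^-$ and $T$ are therefore equivalent, which settles the last case. ∎

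## 5. The optimal preconditioner

### 5.1 The multilevel space

We use the classical multilevel norm equivalence for splines [19]. For $r\in\{1,\frac32\}$,
$$\|u\|_{H^r(\mathbb R^d)}^2\simeq\inf\Big\{\sum_{\ell\ge0}h_\ell^{d-2r}\sum_\nu c_{\ell\nu}^2\ :\ u=\sum_{\ell,\nu}c_{\ell\nu}\psi_{\ell\nu}\Big\}. \tag{12}$$
Every series with finite weighted sum converges in $H^r$. We also use the trace theorem: restriction $H^{3/2}(\mathbb R^d)\to H^1(\Gamma)$ is bounded and has a bounded right inverse.

For $c=(c_{\ell\nu})_{\ell\le L}$, put
$$u_c=\sum_{\ell,\nu} c_{\ell\nu}\psi_{\ell\nu},\qquad \|c\|^2=\sum_{\ell,\nu} h_\ell^{d-3}c_{\ell\nu}^2.$$

**Lemma 3.** *(a) For every $c$, $\ h^{-1}\|Ju_c\|_{H^1(\omega)}^2\lesssim\|c\|^2$.*

*(b) For every $v\in H^1(\Gamma_h)$ there is $c$ with $\|c\|+h^{-1}\|v-Ju_c\|_{\Gamma_h}\lesssim\|v\|_{H^1(\Gamma_h)}$.*

*Proof.* Write $u=u_c=\sum_\ell u_\ell$, grouped by levels. By (12) and the trace theorem, $\|u\|_{H^1(\Gamma)}\lesssim\|c\|$.

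For each active $T$, choose a ball $B_T$ of radius $\simeq h$, centred on $\Gamma$, that contains $p(T)$ and all simplices touching $T$. These balls have bounded overlap, and $|\Gamma\cap B_T|\simeq h^{d-1}$. Put
$$b_T(u)=\sup_{B_T}\big(|\nabla u|+|D^2u|\big).$$
We have $b_T(u_\ell)\lesssim h_\ell^{-2}\max|c_{\ell\nu}|$, where the maximum is over the splines whose support meets $B_T$. Each such support meets $\lesssim(h_\ell/h)^{d-1}$ balls. Hence
$$\Big(\sum_Th^{d+1}b_T(u)^2\Big)^{1/2}\le\sum_{\ell\le L}\Big(\sum_Th^{d+1}b_T(u_\ell)^2\Big)^{1/2}\lesssim\sum_{\ell\le L}\frac h{h_\ell}\|c\|\lesssim\|c\|. \tag{13}$$

For $x\in\Gamma\cap B_T$ and $y\in(\Gamma\cup\Gamma_h)\cap B_T$, we have $|n(x)\cdot(y-x)|\lesssim h^2$. Taylor's formula gives
$$|u(y)-u(x)|\lesssim h|\nabla_\Gamma u(x)|+h^2b_T(u).$$
Let $o_T$ be the oscillation of $u$ on $(\Gamma\cup\Gamma_h)\cap B_T$. Squaring, averaging over $x$ and using (13), we obtain
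$$\sum_Th^{d-3}o_T^2\lesssim\|\nabla_\Gamma u\|_\Gamma^2+\sum_Th^{d+1}b_T(u)^2\lesssim\|c\|^2 .$$

On $T$ we have $|\nabla Ju|\lesssim o_T/h$, and $|Ju-u(x)|\le o_T$ for every $x\in\Gamma\cap B_T$. Summing over $T$ proves (a), and also
$$\|Ju-u\circ p\|_{\Gamma_h}\lesssim h\|c\|. \tag{14}$$

For (b), write $v=f\circ p$ with $f\in H^1(\Gamma)$. Extend $f$ boundedly to $H^{3/2}(\mathbb R^d)$, take a nearly optimal expansion in (12), and let $c$ consist of the levels $\ell\le L$. Then $\|c\|\lesssim\|f\|_{H^1(\Gamma)}$. Every level satisfies
$$\|u_\ell\|_\Gamma^2\lesssim h_\ell^{d-1}\sum_\nu c_{\ell\nu}^2\lesssim h_\ell^2\|f\|_{H^1(\Gamma)}^2.$$
Summing the norms over $\ell>L$ gives $\|f-u_c\|_\Gamma\lesssim h\|f\|_{H^1(\Gamma)}$. Now apply (14). ∎

### 5.2 Proof of Theorem 2

For $B=\sum_jf_jf_j^T$, where the $f_j$ span $V/\ker A$, define
$$\|v\|_B^2=\min\Big\{\sum_j\xi_j^2:\ v-\sum_j\xi_jf_j\in\ker A\Big\}.$$
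Give $V/\ker A$ the inner product $A$, and let $R\xi=\sum\xi_jf_j$. Then $BA=RR^*$, so $\|v\|_B^2=A((BA)^{-1}v,v)$. This is the additive Schwarz lemma: *the extreme eigenvalues of $BA$ are the extreme values of $A(v)/\|v\|_B^2$.*

In our cases,
$$\|v\|_{S_Y}^2=\min\Big\{\sum_zA(g_z):\ g_z\in Y_z,\ v-\sum_zg_z\in\ker A\Big\},$$
$$\|v\|_{S+C}^2=\min_c\big(\|v-Ju_c\|_S^2+\|c\|^2\big).$$

**Lemma 4.** *Suppose that for all $v\in V$,*
$$\|v\|_{H^1(\Gamma_h)}^2\lesssim A(v)\lesssim h^{-1}\|v\|_{H^1(\omega)}^2, \tag{15}$$
$$A(v)\lesssim\|v\|_S^2\lesssim A(v)+h^{-2}\|v\|_{\Gamma_h}^2. \tag{16}$$
*Then $\kappa(SA)\lesssim h^{-2}$ and $\kappa((S+C)A)\lesssim1$.*

*Proof.* The first claim is immediate. By (15) and Lemma 3(a), $A(Ju_c)\lesssim\|c\|^2$. For every $c$, therefore,
$$A(v)\lesssim A(v-Ju_c)+\|c\|^2\lesssim\|v-Ju_c\|_S^2+\|c\|^2 .$$
Conversely, for the $c$ of Lemma 3(b),
$$\|v-Ju_c\|_S^2+\|c\|^2\lesssim A(v)+\|c\|^2+h^{-2}\|v-Ju_c\|_{\Gamma_h}^2\lesssim A(v).\qquad∎$$

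Condition (15) holds for the form (1) and for its full gradient variant. This is because $|K|\lesssim h^{d-1}$ implies $\|q\|_K^2\lesssim h^{-1}\|q\|_T^2$ for polynomials $q$ of degree at most $k$.

For $S=S_Y$, the first inequality in (16) follows from (1), since at most $d+1$ vertex stars contain a given simplex. For the second, use the splitting of Theorem 1, the inverse inequality on whole simplices, (4) with $\Sigma=K$ and $\Sigma=T$, and (2):
$$
\begin{aligned}
\sum_zA(v_z)&\lesssim\sum_z\big(\|v_z\|_{H^1(\Gamma_h)}^2+\sigma h^{-3}\|v_z\|_\omega^2\big)\\
&\lesssim\|\nabla_{\Gamma_h}v\|_{\Gamma_h}^2+h^{-2}\|v\|_{\Gamma_h}^2+\sigma h^{-3}\|v\|_\omega^2\\
&\lesssim A(v)+h^{-2}\|v\|_{\Gamma_h}^2 .
\end{aligned}
$$
Lemma 4 now gives both condition number bounds.

It remains to count operations. The operator $S_Y$ consists of $O(N)$ blocks of bounded size. On level $\ell$, only $O(h_\ell^{1-d})$ splines have $J\psi_{\ell\nu}\ne0$. The two-scale relation expresses each $J\psi_{\ell\nu}$ through boundedly many $J\psi_{\ell+1,\nu'}$, and on level $L$ the matrix of $J$ has $O(N)$ nonzero entries. So $C$ is applied by one sweep down and one sweep up the levels, at cost $O(N+\sum_\ell h_\ell^{1-d})=O(N)$. The index sets are built at the same cost by radix sorting. ∎

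**The pure Laplace–Beltrami operator.** Let $A^0$ be the form without the zero-order term. The Poincaré inequality gives $A^0(v)\simeq\min_{\gamma\in\mathbb R}A(v-\gamma)$, and $\ker A^0=\ker A+\mathbb R$. Minimizing the above inequalities over constants shows that the same preconditioners satisfy the same upper bounds for $A^0$. This applies to Theorem 3 as well.

## 6. Linear elements

Let $k=1$. If $v$ vanishes on $\Gamma_h$, then $v|_T=\gamma_T\phi_h$ on each active $T$. Simplices that share a vertex have the same $\gamma_T$. So the kernel of the trace is $\mathbb R\phi_h$. In contrast to $k\ge2$, it is not spanned by local functions, and slowly modulated multiples of $\phi_h$ have small energy. The next lemma describes this precisely.

**Lemma 5.** *For $v=\sum_av_a\lambda_a$, put $w_a=v_a/\phi_a$. For the form (1),*
$$A(v)+h^{-2}\|v\|_{\Gamma_h}^2\simeq G(v):=\sum_T\bigg[\frac{|K|}{h^2}\,\frac{\sum_{a<b}\phi_a^2\phi_b^2(w_a-w_b)^2}{\sum_a\phi_a^2}+\sigma h^{d-3}\sum_a\phi_a^2w_a^2\bigg],$$
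*where $a$ and $b$ run over the vertices of $T$.*

*Proof.* Let $y$ be the centroid of $K$. Since $v$ is affine on $T$,
$$\sum_av_a^2\simeq h^2|\nabla v|^2+v(y)^2,\qquad h^2\|\nabla_Kv\|_K^2+\|v\|_K^2\simeq|K|\big(h^2|\nabla_Kv|^2+v(y)^2\big). \tag{17}$$
Apply the first relation to $v-\gamma\phi_h$ and minimize over $\gamma$. Since $\phi_h(y)=0$ and $\nabla\phi_h$ is normal to $K$,
$$h^2|\nabla_Kv|^2+v(y)^2\simeq\min_\gamma\sum_a(v_a-\gamma\phi_a)^2=\frac{\sum_{a<b}(\phi_bv_a-\phi_av_b)^2}{\sum_a\phi_a^2}.$$
The last step is Lagrange's identity. This gives the first term of $G$.

By (2) and the inverse inequality, $\sigma s(v)$ may be replaced by $\sigma h^{-3}\|v\|_\omega^2$ in the presence of $h^{-2}\|v\|_{\Gamma_h}^2$. This gives the second term. ∎

**Proof of Theorem 3.** (a) For the full gradient form, (17) and (2) give
$$A(v)+h^{-2}\|v\|_{\Gamma_h}^2\gtrsim\sum_T\big(h^{-2}|K|+\sigma h^{d-3}\big)\sum_{a\in T}v_a^2\gtrsim\sum_aA(v_a\lambda_a).$$
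Together with bounded overlap, this is (16) for $S=(\operatorname{diag}A)^{-1}$. Apply Lemma 4.

(b) In the variables $w_a$, the form $G$ is a graph Laplacian plus a nonnegative diagonal. If $\sigma>0$, add a ground vertex $*$ to represent the diagonal. If $\sigma=0$, read $w_*$ as $0$. Define $(Qw)_a=\phi_a(w_a-w_*)$. Then $G(Qw)=w^T\mathcal Lw$, where $\mathcal L$ is the Laplacian of a connected weighted graph with $O(N)$ edges.

We use a theorem of Kyng and Sachdeva [21, Theorem 3.1]. Given such a Laplacian with $N'$ vertices and $E$ edges, their algorithm computes a Cholesky factorization of a matrix $\widetilde{\mathcal L}$ that satisfies
$$\tfrac12\mathcal L\preceq\widetilde{\mathcal L}\preceq\tfrac32\mathcal L$$
with probability at least $1-2/N'^2$. The expected running time and the expected size of the factor are $O(E\log^3N')$.

Put $S=Q\widetilde{\mathcal L}^+Q^T$. Then $\|v\|_S^2\simeq G(v)$, so Lemma 5 gives (16). Apply Lemma 4. ∎

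**Proof of Theorem 4.** *The example.* Obtain $\Gamma$ by smoothing the boundary of
$$\big([-4,4]^2\times[-2,0]\big)\cup\big([-1,1]^2\times[0,2]\big)$$
within distance $1/10$ of its edges. The flat annulus $\mathcal A=\{x_3=0,\ 4\le x_1^2+x_2^2\le9\}$ separates, within $\Gamma$, the flat squares
$$Q_1=\{1\}\times[-\tfrac12,\tfrac12]\times[\tfrac12,\tfrac32],\qquad Q_0=\{4\}\times[-\tfrac12,\tfrac12]\times[-\tfrac32,-\tfrac12].$$
Fix a smooth function $\chi$ on $\Gamma$ that equals $j$ on the component of $\Gamma\setminus\mathcal A$ containing $Q_j$.

Take the cubic grid with vertices $h(\mathbb Z^3+(\xi_1,\xi_2,-\varepsilon))$, where $\xi_1,\xi_2\in[\frac14,\frac34]$. Divide each cube into six tetrahedra in the standard way. For almost all $(\xi_1,\xi_2,\varepsilon)$, no vertex lies on $\Gamma$. We test with
$$v=\sum_z\chi(p(z))\,\phi_z\lambda_z .$$

*The energy of $v$ is small.* The nodal values are $O(h)$, so $s(v)\lesssim1$. The trace of $v$ vanishes except within $O(h)$ of $\mathcal A$. There $\phi_h=x_3$, and active simplices have lower vertices at height $-\varepsilon h$ and upper vertices at height $(1-\varepsilon)h$.

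On such a simplex, subtract $\chi(p(z_0))\phi_h$ from $v$, where $z_0$ is one of its vertices. This leaves the trace unchanged. The new nodal values are $O(\varepsilon h^2)$ at lower vertices and $O(h^2)$ at upper vertices. On $K$ the upper barycentric coordinates sum to $\varepsilon$, so $|v|\lesssim\varepsilon h^2$ there. For the gradient there are two cases.

- With one upper vertex, its barycentric coordinate is constant on $K$. Hence $|\nabla_Kv|\lesssim\varepsilon h$.
- With at least two upper vertices, $|\nabla_Kv|\lesssim h$, and $|K|\lesssim\varepsilon h^2$ by (10).

Summing over $O(h^{-2})$ simplices gives
$$A(v)\lesssim\varepsilon h^2+\sigma. \tag{18}$$

*Every decomposition of $v$ is expensive.* From now on constants may depend on $r$. Let $U_j$ be the union of the active simplices meeting $Q_j$, and let $U=U_0\cup U_1$. Then $|U_j|\gtrsim h$. On active simplices in a fixed neighbourhood of $Q_0\cup Q_1$, we have $|\phi_a|\simeq h$ and $|K|\simeq h^2$.

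Let $g\in Y_z$ have support meeting $U$, and put $w_a=g(a)/\phi_a$. The Friedrichs inequality in the plane gives $h^{-2}\|g\|_{\Gamma_h}^2\lesssim\|\nabla_{\Gamma_h}g\|_{\Gamma_h}^2$. Every vertex in the support is joined by $O(r)$ active edges to a vertex where $w=0$. Lemma 5 therefore gives
$$A(g)\gtrsim h^2\sum_{\text{edges }ab}(w_a-w_b)^2\gtrsim h^2\sum_aw_a^2\gtrsim\sum_ag(a)^2\gtrsim h^{-1}\|\nabla g\|_\omega^2. \tag{19}$$

Since $\ker A\subset\mathbb R\phi_h$, any decomposition of $v$ has the form $v-\gamma\phi_h=Ju_c+\sum_zg_z$ with $g_z\in Y_z$. We have $v=\phi_h$ on $U_1$, $v=0$ on $U_0$, and $|\nabla\phi_h|=1$ on $U$. By Lemma 3(a), (19) and bounded overlap,
$$\|c\|^2+\sum_zA(g_z)\gtrsim h^{-1}\|\nabla(v-\gamma\phi_h)\|_U^2\gtrsim(1-\gamma)^2+\gamma^2\ge\tfrac12 .$$
Thus $\|v\|_{S_Y}^2\ge\|v\|_{S_Y+C}^2\gtrsim1$.

Let $B$ be either preconditioner. By (18), the smallest eigenvalue of $BA$ is $\lesssim\varepsilon h^2+\sigma$. The largest is at least $1$, because $\|\lambda_z\|_B^2\le A(\lambda_z)$. ∎

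The lower bounds in this proof use only gradients, so the proof also applies to $A^0$.

## 7. Unstabilized cut elements in bulk domains

Let $D_h=\{\phi_h<0\}$ be the bounded domain enclosed by $\Gamma_h$, and assume that the mesh covers it. In this section $V$ is the space of continuous piecewise polynomials of degree at most $k$ on all simplices meeting $D_h$. With $I_h$ the linear nodal interpolant, put
$$C_D=\sum_{\ell=0}^Lh_\ell^{2-d}\sum_\nu(I_h\psi_{\ell\nu})(I_h\psi_{\ell\nu})^T .$$

**Theorem 5.** *(a) Let $k\ge1$ and $A(v)\simeq\|v\|_{H^1(D_h)}^2$. Let $S$ be the inverse of the diagonal of $A$ in the Bernstein basis. Then*
$$\kappa(SA)\lesssim h^{-2},\qquad \kappa((S+C_D)A)\lesssim1.$$

*(b) Let $k\ge2$ and $A(v)\simeq\|v\|_{H^1(D_h)}^2+\sum_T\gamma_T\|v\|_K^2$, with arbitrary weights $\gamma_T\ge0$. The vertex-star Schwarz preconditioner satisfies $\kappa(S_YA)\lesssim h^{-2}$, uniformly in the weights.*

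Part (a) covers natural boundary conditions. Part (b) covers Nitsche's method with sufficiently large elementwise penalties, which are unbounded on small cuts.

*Proof.* (a) The projection onto a single monomial satisfies (P1) and (P2) in both the scaled and the unscaled variables. As in the proof of Theorem 1(b), it therefore satisfies (7) on $T$, $T^+$ and $T^-$. With bounded overlap, this gives
$$A(v)\lesssim\|v\|_S^2\lesssim A(v)+h^{-2}\|v\|_{D_h}^2, \tag{20}$$
and the first claim follows.

The surface $\Gamma_h$ is a normal graph over $\Gamma$ with height $O(h^2)$ and slope $O(h)$. So $D_h$ is the image of the domain enclosed by $\Gamma$ under a uniformly bi-Lipschitz map of $\mathbb R^d$. Hence $v|_{D_h}$ has a uniformly bounded extension to $H^1(\mathbb R^d)$.

Now let $\|c\|^2=\sum h_\ell^{d-2}c_{\ell\nu}^2$. Applying (12) with $r=1$ and truncating at level $L$ gives $c$ with
$$\|c\|+h^{-1}\|v-u_c\|_{D_h}\lesssim\|v\|_{H^1(D_h)}.$$
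For every $c$, the function $u_c$ is piecewise polynomial on the grid of level $L$. Inverse inequalities on that grid and (12) give
$$\|I_hu_c\|_{H^1(D_h)}+h^{-1}\|u_c-I_hu_c\|_{D_h}\lesssim\|u_c\|_{H^1(\mathbb R^d)}\lesssim\|c\| .$$
These two estimates replace Lemma 3, and the proof of Lemma 4 gives the second claim.

(b) Define the splitting (3) on the present mesh. Its construction, and (4) for $\Sigma=T$, do not require $T$ to be cut. Sum (4) over the pieces $T\cap D_h$, and add the $L^2(K)$ estimates multiplied by $\gamma_T$. This gives (20) for $S=S_Y$, and hence the claim. ∎

## 8. Scope

The constants depend on the degree $k$. The proofs use simplices and planar cuts, possibly followed by an isoparametric deformation. They do not cover tensor-product elements, cuts that are curved in the reference element, or face-jump stabilization. Operation counts refer to exact arithmetic. The individual blocks have bounded size but can be ill conditioned in the monomial basis, and rounding errors in their factorization are not analysed here.

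## References

1. M. A. Olshanskii, A. Reusken, J. Grande, A finite element method for elliptic equations on surfaces, *SIAM J. Numer. Anal.* 47 (2009).
2. M. A. Olshanskii, A. Reusken, A finite element method for surface PDEs: matrix properties, *Numer. Math.* 114 (2010).
3. A. Reusken, Analysis of trace finite element methods for surface partial differential equations, *IMA J. Numer. Anal.* 35 (2015).
4. E. Burman, P. Hansbo, M. G. Larson, A stabilized cut finite element method for partial differential equations on surfaces: the Laplace–Beltrami operator, *Comput. Methods Appl. Mech. Engrg.* 285 (2015).
5. E. Burman, P. Hansbo, M. G. Larson, A. Massing, S. Zahedi, Full gradient stabilized cut finite element methods for surface partial differential equations, arXiv:1602.01512.
6. J. Grande, C. Lehrenfeld, A. Reusken, Analysis of a high-order trace finite element method for PDEs on level set surfaces, *SIAM J. Numer. Anal.* 56 (2018); arXiv:1611.01100.
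7. E. Burman, P. Hansbo, M. G. Larson, A. Massing, Cut finite element methods for partial differential equations on embedded manifolds of arbitrary codimensions, *ESAIM Math. Model. Numer. Anal.* 52 (2018).
8. M. G. Larson, S. Zahedi, Stabilization of high order cut finite element methods on surfaces, arXiv:1710.03343.
9. M. A. Olshanskii, A. Reusken, Trace finite element methods for PDEs on surfaces, arXiv:1612.00054.
10. Q. Xia, A penalty-free bulk–surface CutFEM stabilized by lattice Green's function extensions, arXiv:2605.06329.
11. C. Lehrenfeld, A. Reusken, Optimal preconditioners for Nitsche-XFEM discretizations of interface problems, *Numer. Math.* 135 (2017).
12. S. Gross, A. Reusken, Analysis of optimal preconditioners for CutFEM, arXiv:2202.09069.
13. S. Badia, J. Manyer, Geometric multigrid preconditioners for unfitted discretisations of the de Rham complex, arXiv:2610.22865.
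14. F. de Prenter, C. Verhoosel, H. van Brummelen, M. Larson, S. Badia, Stability and conditioning of immersed finite element methods: analysis and remedies, arXiv:2208.08538.
15. Y. Voet, M. Möller, P. Antolin, C. Vuik, Deflation-based preconditioning for immersed finite element methods and immersogeometric analysis, arXiv:2604.12848.
16. L. J. Billera, The algebra of continuous piecewise polynomials, *Adv. Math.* 76 (1989).
17. J. H. Bramble, J. E. Pasciak, J. Xu, Parallel multilevel preconditioners, *Math. Comp.* 55 (1990).
18. J. Xu, The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids, *Computing* 56 (1996).
19. W. Dahmen, A. Kunoth, Multilevel preconditioning, *Numer. Math.* 63 (1992); P. Oswald, *Multilevel Finite Element Approximation*, Teubner, 1994.
20. E. G. Boman, B. Hendrickson, S. Vavasis, Solving elliptic finite element systems in near-linear time with support preconditioners, *SIAM J. Numer. Anal.* 46 (2008).
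21. R. Kyng, S. Sachdeva, Approximate Gaussian elimination for Laplacians – fast, sparse, and simple, *FOCS* 2016; arXiv:1605.02353.
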